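# A prime affine PI Hopf algebra not finite over any commutative subring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gelaki and Letzter showed that an affine noetherian PI Hopf algebra need not be finite over a normal commutative Hopf subalgebra. We show that in characteristic zero a *prime* one need not be finite over any commutative subring, even after passing to matrix rings up to a prescribed size. The obstruction is a torsion class in the Grothendieck group of a homogeneous space. We also give non-semiprime examples of Gelfand–Kirillov dimension two, the least possible.

## 1. Introduction

K. A. Brown asked whether every affine PI Hopf algebra is a finite module over a normal commutative Hopf subalgebra [4, Question B]. Gelaki and Letzter [8] answered this negatively by bosonizing the enveloping algebra of $\operatorname{pl}(1,1)$. Only normality fails there, since their algebra is finite over the commutative Hopf subalgebra $U(\mathfrak g_0)$. Brown then asked whether a commutative normal coideal subalgebra would always serve [5, Question D]. See [6] for the structure theory available in the commutative-by-finite case.

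The weakest statement of this kind allows an arbitrary commutative subring and assumes that the Hopf algebra is prime. For rings without a coproduct, Braun [2] proved the corresponding statement in dimension two, and Sarraillé [13] disproved it in general. In this note we disprove it for Hopf algebras.

For each $m\ge1$ we construct a prime affine noetherian PI Hopf algebra $H$ such that none of $H,M_2(H),\dots,M_m(H)$ is finite over a commutative subring (Theorem 3.2). In particular, Question D has a negative answer for prime Hopf algebras. We then construct a pointed Hopf algebra with the same property and of Gelfand–Kirillov (GK) dimension two (Theorem 4.2). No example has smaller dimension, and no example of dimension two is semiprime.

As in [8], we use Radford's biproduct [11]. We apply it after adjoining twisted derivations, in the sense of Davydov [7], to a family of Clifford algebras. The symplectic formulation in (2.2) is related to the description by Bontea and Nikshych [1] of the symmetries of bosonized exterior algebras.

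## 2. Preparatory Results

The ground field $k$ is algebraically closed of characteristic zero. A ring is *finite over* a subring if it is finitely generated over it as a left module or as a right module.

**2.1** (i) Being finite over some commutative subring passes to homomorphic images and to tensor products with commutative algebras. The subring can always be enlarged to contain the center.

(ii) Write $\{a,b\}=ab+ba$. For a column $\theta=(\theta_i)$, write $\{\theta,\theta^T\}$ for the matrix $(\{\theta_i,\theta_j\})$. If $q$ is a symmetric matrix over a commutative algebra $R$, then $Cl(q)$ denotes the Clifford $R$-algebra with odd generators $\theta$ and relations $\{\theta,\theta^T\}=q$. For skew-symmetric $L$,
$$[\theta^TL\theta,\theta]=-2qL\theta .$$
If $Dq+qD^T=0$, then $\theta\mapsto D\theta$ defines an $R$-linear derivation of $Cl(q)$.

(iii) Let $K$ be an algebra with derivations $\delta_1,\dots,\delta_d$ and elements $\omega_{ab}=-\omega_{ba}$ such that
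$$[\delta_a,\delta_b]=\operatorname{ad}\omega_{ab},\qquad \delta_a\omega_{bc}+\delta_b\omega_{ca}+\delta_c\omega_{ab}=0 .$$
Adjoining $x_1,\dots,x_d$, with $\operatorname{ad}x_a=\delta_a$ on $K$ and $[x_a,x_b]=\omega_{ab}$, gives an iterated differential operator ring over $K$. The ordered monomials in the $x_a$ form a $K$-basis.

(iv) We use $\hat\otimes$ for the tensor product of superalgebras. For a superalgebra $U$, set $\overline U=U\#k[\langle t\rangle]$, where $t^2=1$ and $t$ acts by parity. If $U$ is a superbialgebra, then $\overline U$ is a bialgebra with $t$ grouplike and $\Delta(x)=\sum x_1t^{p(x_2)}\otimes x_2$, where $p$ denotes parity [11], [8, 2.4].

**2.2** A *datum* consists of an affine algebraic group $G$, a representation $\rho\colon G\to GL_n$, a morphism $q$ from $G$ to the symmetric $n\times n$ matrices, and matrices $A_a,B_a\in M_n(k)$ for $1\le a\le d$, with each $B_a$ symmetric. We require
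$$q(gh)=q(g)+\rho(g)q(h)\rho(g)^T,\tag{D1}$$
$$A_aA_b=A_bA_a,\qquad B_aA_b+A_b^TB_a=B_bA_a+A_a^TB_b,\tag{D2}$$
$$\rho^TB_a\rho=B_a,\qquad \rho A_a\rho^{-1}=A_a-qB_a,\qquad A_aq+qA_a^T=qB_aq.\tag{D3}$$
To interpret these conditions, consider the matrices
$$\begin{pmatrix}\rho&q\rho^{-T}\\0&\rho^{-T}\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}A_a&0\\B_a&-A_a^T\end{pmatrix}.$$
The conditions say that the first matrices form a symplectic representation of $G$, and that the second commute with the first and with each other. In particular, for given $A_a$ and $B_a$, the pairs $(\rho,q)$ satisfying (D3) form an algebraic group on which (D1) holds.

Given a datum, put
$$D_a=A_a-\tfrac12qB_a,\qquad N_{ab}(q)=B_aqB_b-B_bqB_a .$$
Let $U$ be obtained from the $\mathcal O(G)$-algebra $Cl(q)$ by adjoining even elements $x_1,\dots,x_d$ that commute with $\mathcal O(G)$ and satisfy
$$[x_a,\theta]=D_a\theta,\qquad [x_a,x_b]=-\tfrac18\,\theta^TN_{ab}(q)\theta. \tag{1}$$
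We use primes to indicate the factors of $U\hat\otimes U$.

**2.3 Proposition.** *The ordered monomials in the $x_a$ form a $Cl(q)$-basis of $U$. The coproduct of $\mathcal O(G)$ extends to a superbialgebra structure on $U$ with*
$$\Delta\theta=\theta'+\rho'\theta'',\qquad \Delta x_a=x_a'+x_a''-\tfrac12\,\theta'^TB_a\rho'\theta''.$$
*The biproduct $H=\overline U$ is an affine noetherian Hopf algebra with bijective antipode. It is pointed if $G$ is finite abelian.*

*Proof.* By (D3), $D_aq+qD_a^T=0$ and
$$D_aD_b=A_aA_b+\tfrac12q(A_a^TB_b-B_aA_b)-\tfrac14qB_aqB_b .$$
By (D2), $A_a^TB_b-B_aA_b$ is symmetric in $a,b$. Hence $[D_b,D_a]=\frac14qN_{ab}(q)$, which is the first condition of (2.1iii).

The second condition requires the alternating sum, over permutations of $a,b,c$, of
$$D_a^TB_bqB_c+B_aqB_bD_c$$
to vanish. In that sum we may replace $A_a^TB_b$ by $B_aA_b$, and $B_bA_c$ by $A_b^TB_c$. Each summand then becomes $B_a(A_bq+qA_b^T-qB_bq)B_c=0$. This proves the first assertion, and it follows that $H$ is affine and noetherian.

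Set $\xi=\theta'$, $\zeta=\rho'\theta''$, $q_1=q'$ and $q_2=\rho'q''\rho'^T$. The columns $\xi$ and $\zeta$ anticommute, and they satisfy the Clifford relations for $q_1$ and $q_2$. Since $\Delta q=q_1+q_2$, the map $\Delta$ respects the Clifford relations. Put $z_a=x_a'+x_a''$ and $\beta_a=\xi^TB_a\zeta$. By (D3),
$$[z_a,\xi]=(A_a-\tfrac12q_1B_a)\xi,\qquad [z_a,\zeta]=(A_a-q_1B_a-\tfrac12q_2B_a)\zeta,$$
$$[\beta_a,\xi]=-q_1B_a\zeta,\qquad [\beta_a,\zeta]=q_2B_a\xi .$$
Thus $\Delta x_a=z_a-\frac12\beta_a$ and $\Delta\theta=\xi+\zeta$ satisfy the first relation in (1). Writing $N=N_{ab}$ and using (D2), we also find
$$\begin{aligned}
[z_a,z_b]&=-\tfrac18\xi^TN(q_1)\xi-\tfrac18\zeta^TN(q_2)\zeta,\\
[z_a,\beta_b]-[z_b,\beta_a]&=\tfrac12\xi^TN(q_1+q_2)\zeta,\\
[\beta_a,\beta_b]&=-\tfrac12\zeta^TN(q_1)\zeta-\tfrac12\xi^TN(q_2)\xi .
\end{aligned}$$
In the last line, two terms $\pm\frac12\operatorname{tr}(B_aq_1B_bq_2)$ have cancelled. Therefore
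$$[\Delta x_a,\Delta x_b]=-\tfrac18(\xi+\zeta)^TN(q_1+q_2)(\xi+\zeta),$$
and $\Delta$ is well defined.

Let $\xi_1=\theta'$, $\xi_2=\rho'\theta''$ and $\xi_3=\rho'\rho''\theta'''$. Both iterated coproducts send $\theta$ to $\sum\xi_i$, and both send $x_a$ to $x_a'+x_a''+x_a'''-\frac12\sum_{i<j}\xi_i^TB_a\xi_j$. The counit kills $\theta$ and the $x_a$.

Finally, give $\mathcal O(G)$ and $t$ degree $0$, give $\theta$ degree $1$, and give the $x_a$ degree $2$. This defines a coalgebra filtration of $H$. So the coradical lies in the Hopf algebra $\mathcal O(G)\otimes k[\langle t\rangle]$, by [10, 5.3.4], which gives the assertion on pointedness. By Takeuchi's lemma [10, 5.2.10], both $H$ and $H^{\mathrm{cop}}$ have antipodes. ∎

**2.4 Lemma.** *If $G$ is connected, $\det q\neq0$ in $\mathcal O(G)$, and $n$ is odd, then $H$ is prime and PI.*

*Proof.* Since $H$ is free over $\mathcal O(G)$, it embeds in its central localization over $k(G)$. There $L_a=-\frac12q^{-1}D_a$ is skew-symmetric, and $\tilde x_a=x_a-\theta^TL_a\theta$ commutes with $\theta$ and $t$.

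The commutator $[\tilde x_a,\tilde x_b]=[\tilde x_a,x_b]$ has the form $\theta^TL\theta$ with $L$ skew-symmetric. It commutes with $\theta$, so $L=0$. Thus the localization is a polynomial ring over the $k(G)$-algebra generated by $\theta$ and $t$. That algebra is central simple, being the Clifford algebra of a nondegenerate form of even rank $n+1$. ∎

**2.5 Remark.** The parity of $n$ matters. In the algebra of [8, 3.1], the element $c=t(uv-vu)$ is central and $(c-x)(c+x)=0$. That algebra is therefore not prime, contrary to [8, 3.8]. This does not affect its answer to Brown's question.

## 3. The Prime Example

**3.1** Fix $m\geq1$. Choose $l$ with $2^{l-1}>m$, and set $r=2l$ and $d=2^{r+2}m^2+2$. Using blocks of sizes $r,r,1$, let
$$J=\begin{pmatrix}0&1&0\\1&0&0\\0&0&1\end{pmatrix}.$$
Consider columns made of blocks $\theta(f)$ of height $2r+1$, indexed by the monomials $f$ of degree at most $2$ in $X_1,\dots,X_d$. Put $\theta(f)=0$ if $\deg f>2$.

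Define the matrix $A_a^0$ by $(A^0_a\theta)(f)=\theta(X_af)$. Let $s$ have $J$ in the block indexed by $(1,1)$ and zeros elsewhere. Put $B_a^0=sA_a^0+(A_a^0)^Ts$. Its nonzero blocks are in positions $(1,X_a)$ and $(X_a,1)$, and both equal $J$. Finally, set
$$A_a=\operatorname{diag}\big(A_a^0,\,-(A^0_a)^T,\,0\big),\qquad B_a=\operatorname{diag}(B_a^0,0,0),$$
where the last block has size $1$. These matrices have odd size, and they satisfy (D2) because the $A_a^0$ commute.

Let $G$ be the identity component of the group of pairs $(\rho,q)$ satisfying (D3). Let $H$ be the Hopf algebra given by (2.3). Our main result is the following.

**3.2 Theorem.** *The algebra $H$ is a prime affine noetherian PI Hopf algebra. For $1\le j\le m$, the ring $M_j(H)$ is not finitely generated, as a left or right module, over any commutative subring.*

We will show that such a subring would produce matrix units in a certain Clifford algebra, and then rule these out by K-theory.

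**3.3** We need two families of solutions of (D3). Each is irreducible and contains the identity, so each lies in $G$.

(i) For $z\in k$, take
$$\rho=\begin{pmatrix}1&0&0\\-zs&1&0\\0&0&1\end{pmatrix},\qquad q=\begin{pmatrix}0&z&0\\z&-z^2s&0\\0&0&z\end{pmatrix}.$$
Block multiplication and the definition of $B_a^0$ give (D3). Here $q$ is invertible for $z\ne0$. Hence $H$ is prime and PI, by (2.4).

(ii) For $g\in GL_{2r+1}$, let $\rho$ act by $g$ on $\theta(1)$, by $\check g=Jg^{-T}J$ on the other $\theta(f)$, and trivially on the remaining coordinates. Let $q$ have $q_0=J-gJg^T$ in the diagonal block of $\theta(1)$, and zeros elsewhere. Then (D3) follows from
$$g^TJ\check g=J,\qquad g\check g^{-1}=1-q_0J,\qquad A_aq=0=qB_aq .$$

**3.4** Take the exterior algebra on generators $\xi_i(f)$, where $1\le i\le r$ and $f$ is a monomial of degree $1$ or $2$. Write $\xi(f)$ for the column $(\xi_i(f))_i$, and put $\xi(f)=0$ if $\deg f>2$. Abbreviate $\xi(X_a)$ to $\xi^a$. Let $E$ be obtained by adjoining even elements $y_1,\dots,y_d$ with
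$$[y_a,\xi(f)]=\xi(X_af),\qquad [y_a,y_b]=(\xi^a)^T\xi^b .$$
The conditions of (2.1iii) hold. Indeed, the derivations commute, the $\omega_{ab}$ are central in the exterior algebra, and
$$\delta_a\omega_{bc}=\xi(X_aX_b)^T\xi^c-\xi(X_cX_a)^T\xi^b$$
has cyclic sum zero. We grade $E$ by $\deg y_a=1$ and $\deg\xi(f)=\deg f$.

**3.5 Lemma.** *Let $R$ be a commutative algebra. Let $\eta$ be a symmetric $r\times r$ matrix over $R$ such that $\eta\perp1_{r+1}$ is congruent to $1_{2r+1}$, and put $T=Cl(\eta\perp1_2)$. If $M_j(H)$ is finite over a commutative subring, then so is the ordinary tensor product $M_j(T)\otimes E$.*

*Proof.* Put
$$\mu=\eta^{-1}-1,\qquad w=\begin{pmatrix}1\\ \mu/2\\0\end{pmatrix},\qquad L=\eta^{-1}-\tfrac12\mu ,$$
so that $w^TJw=\mu$. The matrix $J-w\eta w^T$ has upper left block $-\eta$, with Schur complement $(\eta^{-1}-\mu)\perp 1=1_{r+1}$. Since $-1$ is a square in $k$, this matrix is congruent to $J$. Hence there is $g\in GL_{2r+1}(R)$ with $J-gJg^T=w\eta w^T$. By (3.3ii), $g$ defines a homomorphism $\mathcal O(G)\to R$.

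Let $e$ be the column of generators of $Cl(\eta)$, and put $H'=\overline{Cl(\eta)\hat\otimes E}$. Extend the homomorphism to $R\otimes H\to H'$ by
$$t\mapsto t,\qquad\theta(1)\mapsto we,\qquad\theta(f)\mapsto w\xi(f)\ \ (f\ne1),\qquad x_a\mapsto y_a+(\xi^a)^TLe,$$
sending the remaining odd generators to zero. The only relations requiring calculation are
$$[x_a,\theta(1)]=(1-\tfrac12q_0J)\theta(X_a),\qquad [x_a,x_b]=-\tfrac14\theta(X_a)^TJq_0J\,\theta(X_b).$$
Both sides of the first map to $w\eta L\xi^a$. The two sides of the second map to
$$(\xi^a)^T(1-L\eta L)\xi^b\qquad\text{and}\qquad-\tfrac14(\xi^a)^T\mu\eta\mu\,\xi^b.$$
These agree because $L\eta L=1+\frac14\mu\eta\mu$. The homomorphism is onto, since the top block of $w$ is the identity.

Choose the last two generators $t,t'$ of $T$ to have square $1$. Then
$$e\mapsto e\otimes1,\qquad t\mapsto t\otimes 1,\qquad \xi(f)\mapsto t'\otimes\xi(f),\qquad y_a\mapsto1\otimes y_a$$
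defines a homomorphism $H'\to T\otimes E$. The elements $1$ and $t'\otimes 1$ generate $T\otimes E$ as an $H'$-module on either side. Now apply (2.1i). ∎

**3.6 Proposition.** *Let $R$ be a normal affine domain, and let $T$ be an $R$-algebra that is free of rank $\nu\le d-2$. If $T\otimes E$ is finite over a commutative subring, then there is a unital homomorphism $M_{2^l}(k)\to T$.*

*Proof.* Let $C\supseteq R$ be the commutative subring, and put $P=R[p_1,\dots,p_d]$. For a commutative $P$-algebra $Q$, write $T_Q=Q\otimes_RT$. The substitution $y_a\mapsto p_a+y_a$ gives a homomorphism
$$Q\otimes_RC\longrightarrow T_Q\otimes E$$
with commutative image. Write the image of $c$ as
$$\bar c+\sum_a\ell_{c,a}\,y_a+\sum_{i,a}h_{c,i,a}\,\xi_i(X_a)+(\text{terms of degree}\ge2).$$
Introduce the linear forms $\ell_c=\sum_a\ell_{c,a}X_a$ and $h_{c,i}=\sum_ah_{c,i,a}X_a$. If $c=\sum\kappa_j\otimes c_j$, then
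$$\bar c=\sum\kappa_j\bar c_j,\qquad \ell_{c,a}=\sum\kappa_j\,\partial\bar c_j/\partial p_a .$$
Let $I_Q$ be the set of $c\in Q\otimes_RC$ with $\bar c=0$.

*Step 1: Nondegenerate linear terms.* Let $\mathfrak p$ be a prime of $P$ of height $\epsilon\le1$. Put $Q=P_{\mathfrak p}$, and let $F$ be the algebraic closure of its residue field. Since $Q$ is a field or a discrete valuation ring, the submodule $(Q\otimes_RC)/I_Q$ of $T_Q$ is free of rank at most $\nu$. So the image of $I_Q$ spans a subspace $I'\subseteq I_F$ of codimension at most $\nu$ in $F\otimes_RC$.

Let $V=\operatorname{Der}_R(F,F)$, regarded as a subspace of $F^d$ by $v\mapsto(v(p_a))_a$. Its dimension is the transcendence degree of $F$ over the image of $R$, which is at least $d-\epsilon$.

Embed $T$ in $M_\nu(R)$ by the regular representation. Choose $u\in GL_\nu(F)$ such that $u^{-1}\bar cu$ is upper triangular for all $c\in C$. Denote its diagonal entries by $\phi_1(c),\dots,\phi_\nu(c)$.

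The ring $T_P$ is finite over the image of $C$, and $p_a$ is central in it. By the Cayley–Hamilton theorem, $p_a$ is integral over that image. So $F$ is algebraic over each $\phi_i(C)$, and no nonzero $v\in V$ kills $\phi_i(C)$. Consequently the maps
$$\Psi_i\colon F\otimes_RC\to V^*,\qquad \Psi_i(\kappa\otimes c)(v)=\kappa\, v(\phi_i(c)),$$
are onto. Hence
$$\dim\Psi_i(I')\ge d-\epsilon-\nu\ge2-\epsilon .$$

Let $c=\sum\kappa_j\otimes c_j\in I'$ and $v\in V$. The terms involving $v(u)$ cancel because $\bar c=0$, and so
$$u^{-1}\ell_c(v)u=\sum\kappa_j\,v(u^{-1}\bar c_ju).$$
This matrix is upper triangular with diagonal entries $\Psi_i(c)(v)$. A finite product of nonzero polynomial functions is nonzero, so we obtain two conclusions.

(a) If $\mathfrak p=0$, there are $c,c'\in I_F$ and $v,v'\in F^d$ such that $\ell_c(v)\ell_{c'}(v')-\ell_c(v')\ell_{c'}(v)$ is invertible.

(b) If $\mathfrak p$ has height one, there are $c\in I_Q$ and $v\in k^d$ such that $\ell_c(v)$ is invertible in $T_Q$.

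In (b) we have also used that $I_Q$ spans $I'$, and that a nonzero polynomial over $F$ cannot vanish at all $k$-points.

*Step 2: The generic point.* Now let $F$ be the algebraic closure of the fraction field of $P$. Let $Z$ be the centralizer in $T_F$ of $\{\bar c: c\in C\}$.

Let $c=\sum\kappa_j\otimes c_j\in I_F$. Taking the degree one part of its commutators with $C$ shows that the coefficients of $\ell_c$ and $h_{c,i}$ lie in $Z$. Moreover, the coefficients of $\ell_c$ are central in $Z$. To see this, let $z\in Z$, apply $\partial/\partial p_a$ to $[z,\bar c_j]=0$, multiply by $\kappa_j$, and sum.

Next let $c,c'\in I_F$, and abbreviate their linear forms to $\ell,h_i$ and $\ell',h_i'$. The degree two part of $[c,c']=0$ reads
$$\sum_{i,a,b}(\ell_ah'_{i,b}-\ell'_ah_{i,b})\,\xi_i(X_aX_b)+\sum_{i,j,a,b}\big(\{h_{i,a},h'_{j,b}\}+\delta_{ij}\ell_a\ell'_b\big)\,\xi_i(X_a)\xi_j(X_b)=0 .$$
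Hence
$$\ell h_i'=\ell'h_i\quad\text{in }Z[X_1,\dots,X_d],\tag{2}$$
and, for all $v,v'\in F^d$,
$$\{h_i(v),h_j'(v')\}-\{h_j(v'),h_i'(v)\}=-\delta_{ij}\big(\ell(v)\ell'(v')-\ell(v')\ell'(v)\big).\tag{3}$$

Choose $c,c',v,v'$ as in (a). After a linear change of variables over the center of $Z$, the forms $\ell$ and $\ell'$ are two of the variables. So (2) gives $h_i=\gamma_i\ell$ and $h_i'=\gamma_i\ell'$ for some $\gamma_i\in Z$. Then (3) gives
$$\{\gamma_i,\gamma_j\}=-\delta_{ij}\qquad(1\le i,j\le r).$$
Apply (2) to $c$ and an arbitrary $c''\in I_F$, and cancel $\ell$. This gives $h_{c'',i}=\gamma_i\ell_{c''}$.

*Step 3: Absence of poles.* Let $\mathfrak p$ have height one, and choose $c,v$ as in (b). Then $\gamma_i=h_{c,i}(v)\ell_c(v)^{-1}$ lies in $T_{P_{\mathfrak p}}$. Since $P$ is normal and $T$ is free, $\gamma_i\in T_P$. Setting $p_1=\dots=p_d=0$, we obtain a homomorphism from $Cl(-1_r)\cong M_{2^l}(k)$ to $T$. ∎

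**3.7** We now choose $R$ and $\eta$. Let $\Gamma=SL_r\times\operatorname{Spin}_{2r+1}$, and let $\pi$ denote the vector representation of a spin group. Embed $\Gamma_0=\operatorname{Spin}_r$ in $\Gamma$ by $\pi$ in the first factor and by the standard inclusion in the second. Since $\Gamma_0$ is reductive, $\Gamma/\Gamma_0$ is a smooth irreducible affine variety. Let $R$ be its coordinate ring.

The matrix functions
$$\eta(a,b)=aa^T,\qquad h(a,b)=\operatorname{diag}(a,1_{r+1})\,\pi(b)^{-1}$$
on $\Gamma$ are right $\Gamma_0$-invariant, and $hh^T=\eta\perp1_{r+1}$. Thus (3.5) applies to $\eta$.

Let $e^0$ be the column of the first $r$ generators of the $k$-algebra $Cl(1_{r+2})$. The assignment $e\mapsto ae^0$ identifies $T=Cl(\eta\perp1_2)$ with
$$\big(\mathcal O(\Gamma)\otimes Cl(1_{r+2})\big)^{\Gamma_0},$$
where $\Gamma_0$ acts by right translation and by conjugation. Indeed, the images of the generators are invariant, and the map becomes an isomorphism on pulling back to $\Gamma$.

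The simple $Cl(1_{r+2})$-module restricts to the representation $2(S_+\oplus S_-)$ of $\Gamma_0$, where $S_\pm$ are the half-spin representations. Therefore
$$T\cong\operatorname{End}_R(\mathcal S),$$
where $\mathcal S$ is the projective $R$-module associated with $2(S_+\oplus S_-)$.

**3.8 Lemma.** *If $j[\mathcal S]$ is divisible by $2^l$ in $K_0(R)$, then $2^{l-1}$ divides $j$.*

*Proof.* Write $\operatorname{Rep}$ for the representation ring. Merkurjev's theorem [9] states that, for a connected reductive group $\Gamma$ with torsion-free fundamental group acting on a smooth variety $X$, the forgetful map induces an isomorphism
$$\mathbb Z\otimes_{\operatorname{Rep}(\Gamma)}K_0^\Gamma(X)\cong K_0(X).$$
Our $\Gamma$ is simply connected. So $K_0(R)$ is the quotient of $\operatorname{Rep}(\Gamma_0)$ by the relations $V|_{\Gamma_0}=\dim V$, for $V\in\operatorname{Rep}(\Gamma)$.

Let $\lambda^i$ be the $i$th exterior power of $\pi$. By [3, VI.6], $\operatorname{Rep}(\Gamma_0)$ is the polynomial ring $\mathbb Z[\lambda^1,\dots,\lambda^{l-2},S_+,S_-]$, and
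$$S_+S_-=\lambda^{l-1}+\lambda^{l-3}+\cdots,\qquad S_+^2+S_-^2=\lambda^l+2\lambda^{l-2}+2\lambda^{l-4}+\cdots .$$
Define a ring homomorphism $\chi\colon\operatorname{Rep}(\Gamma_0)\to(\mathbb Z/2^l)[\varepsilon]/(\varepsilon^2)$ by
$$\chi(\lambda^i)=\dim\lambda^i\ \ (i\le l-2),\qquad\chi(S_+)=\varepsilon,\qquad\chi(S_-)=0 .$$
It kills $S_+S_-$ and $S_+^2+S_-^2$, whose dimensions are divisible by $2^l$ because $l\ge2$. Using also $\lambda^i=\lambda^{r-i}$, we get $\chi(\lambda^i)=\dim\lambda^i$ for all $i$.

The ring $\operatorname{Rep}(\Gamma)$ is generated by the exterior powers of the two natural representations and by the spin representation. The former restrict to sums of the $\lambda^i$. The latter restricts to $2^l(S_++S_-)$. Hence $\chi$ factors through $K_0(R)$. The lemma follows, since $\chi(j[\mathcal S])=2j\varepsilon$. ∎

**3.9** *Proof of Theorem 3.2.* The first assertion follows from (2.3) and (3.3i). Suppose that $M_j(H)$ is finite over a commutative subring, with $1\le j\le m$. Take $R$ and $T$ as in (3.7).

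The algebra $M_j(T)=\operatorname{End}_R(\mathcal S^j)$ is free of rank $2^{r+2}j^2\le d-2$. By (3.5) and (3.6), it contains a unital copy of $M_{2^l}(k)$. So $\mathcal S^j$ is a direct sum of $2^l$ isomorphic modules. By (3.8), $2^{l-1}$ divides $j$, contradicting $j\le m<2^{l-1}$. ∎

## 4. An Example of Dimension Two

**4.1** Again fix $m\ge1$. In this section, choose $r>4m^2+(2m)^{2m}$ and put $\sigma=2^{r+1}m$.

Let $M$ have basis $v_0,v_1$, and define $\tau\in\operatorname{End}M$ by $\tau v_0=v_1$ and $\tau v_1=0$. For $\lambda=\pm1,\dots,\pm r$, equip $W_\lambda=M\otimes k[u]/(u^{4\sigma})$ with the commuting operators
$$X=u,\qquad Y=\lambda u+u^2\tau .$$
Let $W=\bigoplus W_\lambda$. Define pairs $\alpha_{\lambda i}$ of elements of $W_\lambda$ by
$$\alpha_{\lambda i}(1)=v_i,\qquad\alpha_{\lambda i}(2)=(\lambda+u\tau)v_i .$$
They satisfy $X\alpha_{\lambda i}(2)=Y\alpha_{\lambda i}(1)$. For two such pairs, put
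$$\alpha\cup\beta=\alpha(1)\beta(2)-\alpha(2)\beta(1),$$
computed in the symmetric or exterior algebra according to context.

We describe a datum with $G=\{1,g\}$ and $d=2$ in terms of the span $V$ of the odd generators. We regard $\rho$ and $A_a$ as operators on $V$, and $q$ as a bilinear form on $V$. We specify $B_a$ by the element $Q_a=\frac12\theta^TB_a\theta$ of $S^2V$.

The datum is a direct sum over $\lambda=1,\dots,r$. The $\lambda$th summand is
$$W_\lambda\oplus W_{-\lambda}\oplus ke_0\oplus ke_1 .$$
On it, write $\alpha_i=\alpha_{\lambda i}$ and $\beta_i=\alpha_{-\lambda,i}$. Let $\rho(g)$ be $1$ on $W_\lambda\oplus ke_0$ and $-1$ on $W_{-\lambda}\oplus ke_1$. Let $q(g)$ pair $e_0$ with $e_1$ to $1$, all other pairings being zero. Let $A_1=X$ and $A_2=Y$ on $W$, and set
$$A_ae_i=\alpha_i(a)+\beta_i(a),$$
$$Q_a=2e_0\alpha_1(a)+2e_1\beta_0(a)+\delta_{a2}\big(\alpha_1(1)^2-\beta_1(1)^2\big).$$

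Condition (D1) and the equality $A_1A_2=A_2A_1$ are immediate. The rest of (D2) says that $A_1Q_2=A_2Q_1$, with the $A_a$ acting as derivations. This holds because $\cup$ is antisymmetric in $S^2V$, and
$$2\alpha_0\cup\alpha_1=-X(\alpha_1(1)^2),\qquad2\beta_0\cup\beta_1=-X(\beta_1(1)^2).$$
The operator $qB_a$ at $g$ kills $W$, sends $e_0$ to $2\beta_0(a)$, and sends $e_1$ to $2\alpha_1(a)$. It therefore equals $A_a-\rho A_a\rho^{-1}$. Also, $Q_a$ is $\rho$-invariant and $A_aq=0=qB_aq$. So (D3) holds.

In this section, $H$ denotes the Hopf algebra of this datum.

**4.2 Theorem.** *The algebra $H$ is a pointed affine noetherian PI Hopf algebra of GK dimension two. For $1\le j\le m$, the ring $M_j(H)$ is not finitely generated, as a left or right module, over any commutative subring.*

The proof occupies (4.3)–(4.7).

**4.3** The idempotents of $\mathcal O(G)$ give a decomposition $H=H_1\times H_g$. In $H_g$, the relations (1) become
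$$[x_a,e_0]=\alpha_0(a),\qquad[x_a,e_1]=\beta_1(a),\qquad[x_1,x_2]=-\sum_{\lambda>0}\alpha_1\cup\beta_0 .$$
The elements
$$y_a=x_a-\sum_{\lambda>0}\big(\alpha_0(a)e_1+\beta_1(a)e_0\big)$$
commute with all the $e_i$ and act on $W$ by $X$ and $Y$. They satisfy
$$[y_1,y_2]=\Phi:=\sum_{\lambda>0}(\alpha_0\cup\beta_1-\alpha_1\cup\beta_0).$$
Let $E'$ be generated by $\Lambda W$, $y_1$ and $y_2$. Then
$$H_g\cong\overline{Cl(1_{2r})\hat\otimes E'}\cong M_{2^r}(\overline{E'}).$$
The second isomorphism is obtained by multiplying $W$ and $t$ by a volume element of $Cl(1_{2r})$ of square $1$.

Modulo nilpotent ideals, $H_1$ and $H_g$ are matrix rings over commutative algebras. So $H$ is PI. The basis in (2.3) shows that $\operatorname{GKdim}H=2$.

Suppose from now on that $M_j(H)$ is finite over a commutative subring, for some $j\le m$. Since the antipode is bijective, we may assume that $M_{j2^r}(\overline{E'})$ is a finite right module over a commutative subalgebra $C$.

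**4.4 Lemma.** *There are an algebraically closed field $F\supseteq k$ and an $F\otimes\overline{E'}$-module $P$ such that $P$ is free over $F\otimes\Lambda W$ of rank between $1$ and $\sigma$, and each $y_a$ has only one eigenvalue on $P$.*

*Proof.* By the Artin–Tate argument and Noether normalization, we may take $C$ to be a polynomial algebra. Let $K$ be its fraction field and $F$ the algebraic closure of $K$.

Let $N$ be the first row of $M_{j2^r}(\overline{E'})$. It is free of rank $j2^r$ over $\overline{E'}$ on the left. It is finite and faithful over $C$ on the right. So $N\otimes_CF$ is nonzero and finite dimensional over $F$. It is flat over the local algebra $\Lambda W$, and hence free over $F\otimes\Lambda W$.

The derivations $\operatorname{ad}y_a$ are locally nilpotent. So $N\otimes_CF$ is a direct sum of submodules on each of which $y_1$ and $y_2$ have single eigenvalues. Let $P$ be a nonzero summand.

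To bound its rank, note that $N/WN$ is free of rank $j2^{r+1}\le\sigma$ over $k[y_1,y_2]$. The module $N'=(N/WN)\otimes_CK$ is a direct limit of copies of it, so is torsion-free of rank at most $\sigma$. Since $N'$ is finite dimensional over $K$, it is a vector space over $k(y_1,y_2)$. It therefore has at most $\sigma$ composition factors over $k(y_1,y_2)\otimes K$.

Each factor is a finite field extension $L$ of $K$ generated by $y_1,y_2$. The joint eigenvalues of $y_1,y_2$ on $L\otimes_KF$ are distinct. Hence every joint eigenvalue on $N'\otimes_KF$ has multiplicity at most $\sigma$, and $\dim P/WP\le\sigma$. ∎

**4.5** Extend scalars to $F$. Write $P=\Lambda W\otimes S$, where $S$ is graded by $t$, and put $\mathcal T=\operatorname{End}S$. Then $y_1=X+\mathbf a$ and $y_2=Y+\mathbf b$ for even elements $\mathbf a,\mathbf b$ of $\Lambda W\hat\otimes\mathcal T$. Let $\mathbf a_i,\mathbf b_i$ be their components of exterior degree $i$.

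The elements $\mathbf a_0,\mathbf b_0$ commute, and each has a single eigenvalue. Put $\partial=\operatorname{ad}\mathbf a_0$ and $\partial'=\operatorname{ad}\mathbf b_0$. Every product of $2\sigma$ of these derivations vanishes. The relation $[y_1,y_2]=\Phi$ gives
$$(X+\partial)\mathbf b_1=(Y+\partial')\mathbf a_1,\tag{4}$$
$$(X+\partial)\mathbf b_2-(Y+\partial')\mathbf a_2+[\mathbf a_1,\mathbf b_1]=\Phi .\tag{5}$$

Conjugation by $1+\mathbf c$, for even $\mathbf c$ of exterior degree one, adds $(X+\partial)\mathbf c$ to $\mathbf a_1$. Dividing by $u+\partial$ with remainder, we may therefore assume that the $W_\lambda$-component of $\mathbf a_1$ is independent of $u$. Call this component $\gamma_\lambda\in M\otimes\mathcal T$. Its two entries are odd.

Write the $W_\lambda$-component of $\mathbf b_1$ as
$$(\lambda+(u-\partial)\tau)\gamma_\lambda+\sum_{i<4\sigma} c_iu^i .$$
Then (4) becomes
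$$(u+\partial)\sum c_iu^i=(\partial'-\lambda\partial+\partial^2\tau)\gamma_\lambda .$$
Thus $c_{i-1}=-\partial c_i$ for $0<i<4\sigma$. It follows that $c_i=0$ for $i<2\sigma$, and that
$$\partial'\gamma_\lambda=(\lambda\partial-\partial^2\tau)\gamma_\lambda .\tag{6}$$
Taking anticommutators entrywise, put $\Gamma_{\lambda\mu}=\{\gamma_\lambda,\gamma_\mu\}\in M\otimes M\otimes\mathcal T$.

**4.6 Lemma.** (i) *If $|\lambda|\ne|\mu|$, then $\{\partial^a\gamma_\lambda,\partial^b\gamma_\mu\}=0$ for all $a,b\geq 0$.*

(ii) *$\Gamma_{\lambda,-\lambda}$ is an invertible $2\times 2$ matrix with scalar entries.*

(iii) *If a linear form $\phi$ on $\mathcal T$ kills $\partial\mathcal T+\partial'\mathcal T$, then the matrix $\phi(\Gamma_{\lambda\lambda})$ is singular.*

*Proof.* We may assume $\lambda\ge\mu$. Put $\Omega=v_0\otimes v_1-v_1\otimes v_0$ if $\mu=-\lambda$, and $\Omega=0$ otherwise. Reduce (5) modulo $u^{2\sigma}W$, embed $\Lambda^2W$ in $W\otimes W$, and take the component in $W_\lambda\otimes W_\mu\otimes\mathcal T$. With subscripts indicating tensor factors, we obtain
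$$(\mu-\lambda+u_2\tau_2-u_1\tau_1)(\Gamma_{\lambda\mu}+\Omega)+\tau_1\{\partial\gamma_\lambda,\gamma_\mu\}-\tau_2\{\gamma_\lambda,\partial\gamma_\mu\}\equiv0\tag{7}$$
modulo the images of $X+\partial$ and $Y+\partial'$.

Suppose that $\lambda\neq\mu$. In the ring $\mathcal R=F[\tau_1,\tau_2][[s_1,s_2]]$, the series
$$s_1+s_2,\qquad\lambda s_1-s_1^2\tau_1+\mu s_2-s_2^2\tau_2$$
form a system of coordinates. Letting them act as $\partial$ and $\partial'$ makes $M\otimes M\otimes\mathcal T$ an $\mathcal R$-module killed by $(s_1,s_2)^{2\sigma}$.

Consider the $F[\tau_1,\tau_2]$-linear map on $\mathcal R$ sending $s_1^as_2^b$ to $\{\partial^a\gamma_\lambda,\partial^b\gamma_\mu\}$. By (6) and the Leibniz rule, it commutes with these two coordinates. It is therefore $\mathcal R$-linear, and
$$\{\partial^a\gamma_\lambda,\partial^b\gamma_\mu\}=s_1^as_2^b\,\Gamma_{\lambda\mu}.$$
The substitution $u_i\mapsto-s_i$ is well defined and kills the images of $X+\partial$ and $Y+\partial'$. Since $s_i\Omega=0$, it turns (7) into
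$$(\mu-\lambda-2s_2\tau_2+2s_1\tau_1)(\Gamma_{\lambda\mu}+\Omega)=0 .$$
The first factor is a unit, so $\Gamma_{\lambda\mu}=-\Omega$. This proves (i) and (ii).

Now suppose that $\lambda=\mu$. Apply $\phi$ to (7), put $u_1=-u_2=u$, and reduce modulo $u^2$. This again kills both images. The coefficient of $u$ gives $(\tau_1+\tau_2)\phi(\Gamma_{\lambda\lambda})=0$. A symmetric tensor with this property is a multiple of $v_1\otimes v_1$, which proves (iii). ∎

**4.7** For $1\le\lambda\le r$, let $\mathcal B_\lambda\subseteq\mathcal T$ be generated by the entries of all the $\partial^a\gamma_{\pm\lambda}$. These graded subalgebras supercommute, by (4.6i). They are stable under $\partial$ and $\partial'$, by (6). Choose a graded composition series of $S$ over the algebra they generate.

Let $S'$ be a composition factor. The image of $\mathcal B_\lambda$ in $\operatorname{End}S'$ is graded simple, since its radical and its even central idempotents define graded submodules of $S'$. By (4.6ii), the two entries of $\gamma_\lambda$ remain linearly independent in this image. By the classification of simple superalgebras, the image is either $\operatorname{End}(F^{1|1})$ or of dimension at least $8$.

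The super tensor product of these $r$ images is graded simple, so it embeds in $\operatorname{End}S'$. Hence $\dim S'\ge2^r$, and there are at most $2m$ composition factors. Moreover, $\dim\operatorname{End}S'\le4^r\cdot4m^2$. So on each factor, at most $\log_2(4m^2)\le2m$ of the images differ from $\operatorname{End}(F^{1|1})$.

Consequently, for more than $(2m)^{2m}$ values of $\lambda$, the image of $\mathcal B_\lambda$ is $\operatorname{End}(F^{1|1})$ on every factor. The anticommutator is a nondegenerate scalar-valued form on the odd part of $\operatorname{End}(F^{1|1})$. So for these $\lambda$, the matrix $\Gamma_{\lambda\lambda}$ acts on each factor as an invertible matrix of scalars. Partition the composition factors according to the value of this matrix. By the pigeonhole principle, two indices $\lambda\ne\mu$ give the same partition.

Choose linear combinations $z_\lambda$ and $z_\mu$ of the entries of $\Gamma_{\lambda\lambda}$ and $\Gamma_{\mu\mu}$, each taking distinct values on distinct parts. Fix one part. The corresponding spectral idempotents of $z_\lambda$ and $z_\mu$ commute and agree on every composition factor, so they are equal. We thus obtain a nonzero even idempotent $f\in\mathcal B_\lambda\cap\mathcal B_\mu$.

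Now $\partial f\in\mathcal B_\lambda$ commutes with $f\in\mathcal B_\mu$. Hence $\partial f=2f\,\partial f$, which forces $\partial f=0$. Likewise $\partial'f=0$. So the form $\phi(z)=\operatorname{tr}(fz)$ kills $\partial\mathcal T+\partial'\mathcal T$. But $\phi(\Gamma_{\lambda\lambda})$ is $\operatorname{rank}f$ times an invertible matrix. This contradicts (4.6iii) and proves Theorem 4.2. ∎

**4.8 Remark.** (i) Dimension two is the least possible (cf. [12]). An affine noetherian algebra $A$ with $\operatorname{GKdim}A<2$ has GK dimension at most one, by Bergman's gap theorem. Let $N$ be its nilradical. By [14], $A/N$ is finite over its center, and hence over a subalgebra generated by one central element. Lift that element to $z\in A$. Each $N^i/N^{i+1}$ is finite over $k[z]$, and so is $A$.

(ii) By Braun's theorem [2], a semiprime affine noetherian PI algebra of dimension two is finite over a commutative subalgebra. So the example in Theorem 4.2 cannot be made semiprime, and a prime example must have GK dimension at least three. Our prime examples have much larger dimension, and we do not know the minimum.

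(iii) Both constructions depend on $m$. We leave open the following question: Given an affine noetherian PI Hopf algebra $H$, is *some* matrix ring over $H$ finite over a commutative subalgebra?
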